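# Hunt processes from Lyapunov functions by martingale regularization, with a short proof for generalized Mehler semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznea, Cîmpean and Röckner showed that a Markovian resolvent with a compact Lyapunov function and a local Feller property is the resolvent of a Hunt process. They deduced that a large class of generalized Mehler semigroups admit Hunt processes in the norm topology. We give simpler proofs of both theorems, under weaker assumptions. For the first, we regularize the paths directly in the state space, without Ray cones or an enlargement of the space. For the second, we show that the expansion of the process in an orthonormal basis converges locally uniformly in time. This argument is independent of the first.

**Mathematics Subject Classification (2020):** 60J25, 60J35, 60J40, 60J45, 60H15.

## 1 Introduction

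To pass from a resolvent to a Markov process with regular paths, one needs some compactness. For Feller semigroups on locally compact spaces it comes from the one-point compactification [BlGe68, I.9.4]. On general spaces even the strong Feller property is not enough [BeCiRo22]. In [BeRo11] compactness is supplied by an excessive function with compact level sets, and Beznea, Cîmpean and Röckner [BeCiRo24] extended this Lyapunov method to topologies that need not be metrizable.

Their paper has two main results. The general one, [BeCiRo24, Theorem 3.4], constructs a Hunt process from a resolvent and a Lyapunov function. The second, [BeCiRo24, Theorem 4.5], concerns generalized Mehler semigroups, the transition functions of Lévy-driven Ornstein–Uhlenbeck processes on a Hilbert space $H$. Such processes can be made càdlàg on a larger space [FuRo00], but in general not on $H$ [Bretal10]; see [PeZa13] for earlier positive results. The proofs in [BeCiRo24] have three stages.

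1. The state space is enlarged to a space of extremal excessive measures, on which a right process exists by the theory of [BeBo04]. A Ray topology is used to show that the added points form a polar set.
2. A separate result, which relies on the theory of standard processes, transfers the Hunt property between topologies that are locally generated by potentials.
3. For Mehler semigroups, the process is first built in the weak topology. Uniform resolvent estimates then allow the transfer to the norm topology.

We prove both results, Theorems 3.5 and 4.3 below, without these stages.

In the general setting one is given functions $f_k$ that separate measures and whose potentials $U_\beta f_k$ are continuous on the level sets. We use these potentials as coordinates and regularize the paths by Doob's inequalities. Optional stopping and martingale convergence give identities for the $f_k$. By separation these are identities between measures, and they express the strong Markov property and quasi-left continuity. One compactness argument, Proposition 3.3, gives both the transition function and the saturation property. Thus the existence theory imported in stage 1 is no longer needed, and only textbook results are quoted.

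For Mehler semigroups, each coordinate is a real process with independent increments, up to an integrating factor. A maximal inequality makes the tails of the expansion small in norm, uniformly in time. The weak topology and the general theorem play no role.

Several ingredients come from earlier work. The martingale scheme is the classical one for Feller processes and martingale problems; see [EtKu86, Chapter 4, Theorems 3.6 and 3.12]. A separation argument for quasi-left continuity also appears in [BeCiRo24]. Lemma 2.4(i) and Proposition 3.3 are forms of the unicity of charges and the solidity of potentials, whose role in existence theory is due to Steffens [St89]; we do not use his theorem. The proof of Proposition 3.3 is a stable convergence argument in the sense of [JaMe81]. The Lyapunov function of Section 4 is one of the two summands of the function in [BeCiRo24, Proposition 4.3], and the lower bound (4.4), which we reprove, is taken from there.

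Our statements are somewhat stronger than the original ones. In Theorem 3.5 the sequential hypothesis suffices for all conclusions, and the Hunt property needs no further assumption. In Theorem 4.3 a moment condition is dropped. One assertion of the original general theorem needs a correction: right continuity at time $0$ in the given topology can fail if the Lyapunov function is infinite at the starting point (Remark 3.6). This does not affect the theorem on Mehler semigroups.

Section 2 collects the definitions and the standard facts that we use. Section 3 proves the general theorem. Section 4 treats Mehler semigroups and can be read without Section 3.

## 2 Resolvents and their Markov processes

Let $(E,\mathcal B)$ be a Lusin measurable space. All functions on $E$ are measurable, and $b\mathcal B$ denotes the bounded ones. A *Lusin topology* is a topology with Borel $\sigma$-algebra $\mathcal B$ that makes $E$ homeomorphic to a Borel subset of a compact metric space. By the Lusin–Souslin theorem, countably many real functions that separate points generate both $\mathcal B$ and a Lusin topology.

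Let $\mathcal U=(U_\gamma)_{\gamma>0}$ be a resolvent of kernels with $\gamma U_\gamma1=1$. A function $v:E\to[0,\infty]$ is *$\gamma$-excessive* if $rU_{r+\gamma}v\uparrow v$ as $r\uparrow\infty$. It is then $\gamma'$-excessive for all $\gamma'>\gamma$. For $\gamma>0$, the $\gamma$-excessive functions are the increasing limits of potentials $U_\gamma g$ with $0\le g\in b\mathcal B$.

**Right and Hunt processes.** A normal Markov process $X$ with resolvent $\mathcal U$ is a *right process* if:

- it is Markov for its augmented right-continuous filtration;
- $v(X)$ is a.s. right continuous for every excessive $v$;
- its paths are a.s. right continuous in a *natural* topology, that is, a Lusin topology coarser than the one generated by the excessive functions.

We use the following standard criterion; see [Sh88, §7] or [BlGe68, I.8, II.2 and II.4].

**Theorem 2.1.** *Let $X$ be a normal Markov process with a Borel transition function, whose paths are a.s. right continuous in a Lusin topology. Suppose that $U_\gamma f(X)$ is a.s. right continuous for all $\gamma>0$ and all bounded continuous $f$. Then $X$, with its augmented filtration, is a right process and is strong Markov.*

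A right process is a *Hunt process for a topology $\tau$* if, under every initial law, its paths are a.s. $\tau$-càdlàg and it is quasi-left continuous. The latter means that $X_{T_j}\to X_T$ in $\tau$ a.s. on $[T<\infty]$, whenever $T_j\uparrow T$ are stopping times.

We also use the section theorems [DeMe78, IV.84–86]. Under the usual conditions, two optional processes that agree a.s. at every bounded stopping time are indistinguishable. The same holds for predictable processes and bounded predictable times.

The next two definitions are those of [BeCiRo24].

**Definition 2.2.** A *$\mathcal U$-topology* is a topology generated by a measure-separating sequence of potentials $U_{\gamma_k}g_k$. Here $\gamma_k\ge\gamma_1>\gamma_0$, and $|g_k|\le v$ for a $\gamma_0$-excessive function $v$ with $U_11_{[v=\infty]}=0$. A *quasi-$\mathcal U$-topology* is a topology that agrees with some $\mathcal U$-topology on each set of a nest $(G_n)$, these sets being closed in both topologies.

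A *nest* is an increasing sequence $(G_n)\subset\mathcal B$ such that the balayages on $E\setminus G_n$ of some bounded, strictly positive excessive function tend to $0$ everywhere. For a right process, Hunt's balayage formula [BlGe68, III.6.12] turns this into the only property we need: the hitting times $\inf\{t>0:X_t\notin G_n\}$ tend to infinity a.s.

**Definition 2.3.** Let $X$ be a right process with transition function $(P_t)$. A right process $\widetilde X$ on a space $\widetilde E$ containing $E$ as a measurable subspace is a *natural extension* of $X$ if
$$\widetilde P_t(x,\cdot)=P_t(x,\cdot)\quad(x\in E),\qquad \widetilde P_t(z,\widetilde E\setminus E)=0\quad(z\in\widetilde E,\ t>0).$$
The process $X$ is *saturated* if $\widetilde E=E$ for every natural extension.

An extension of a conservative process is conservative, since $\widetilde P_t1(z)$ is constant in $t>0$ and tends to $1$ as $t\downarrow0$.

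**Uniqueness of charges and stochastic continuity.** Consider the following condition.

$\mathbf{(H_{\mathcal C})}$ There is a min-stable convex cone $\mathcal C$ of non-negative functions that contains $1$ and a countable family separating points. Moreover, $U_\gamma\mathcal C\subset\mathcal C$ for all $\gamma$, and $\gamma U_\gamma g\to g$ pointwise as $\gamma\to\infty$ for all $g\in\mathcal C$.

Let $\mathcal L$ be the space of differences of bounded elements of $\mathcal C$. It is a vector lattice that contains $1$ and generates $\mathcal B$. Hence it determines finite measures and is dense in $L^1$ of each of them.

**Lemma 2.4.** *Assume $\mathbf{(H_{\mathcal C})}$ and let $\beta>0$.*

*(i) If $\mu,\nu$ are finite measures and $\mu U_\beta=\nu U_\beta$, then $\mu=\nu$.*

*(ii) Let $(P_t)$ be a jointly measurable Markov transition function with resolvent $\mathcal U$. If $U_\beta|f|(x)<\infty$, then*
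$$\lim_{t\downarrow0}\int|U_\beta f(y)-U_\beta f(x)|\,P_t(x,dy)=0.$$

*Proof.* (i) The resolvent equation gives $\mu U_\gamma=\nu U_\gamma$ for all $\gamma$. Multiplying by $\gamma$ and letting $\gamma\to\infty$, we get $\mu=\nu$ on $\mathcal L$.

(ii) The integral is a seminorm in $f$, bounded by $(1+e^{\beta t})U_\beta|f|(x)$. By density we may take $f\in\mathcal C$ bounded. Put $h=U_\beta f$ and $c=h(x)$, and let $g$ be $h$ or $h\wedge c$. Then $g\in\mathcal C$ and $e^{-\beta t}P_tg\le g$, so $e^{-\beta t}P_tg(x)$ is monotone in $t$. Therefore $\lim_{t\downarrow0}P_tg(x)$ exists, and it equals $\lim_{\gamma\to\infty}\gamma U_\gamma g(x)=c$. Now use $|h-c|=h+c-2(h\wedge c)$. ∎

Assertion (i) also holds for the resolvent of any right process: replace $\mathcal L$ by the bounded continuous functions of a natural topology.

## 3 Direct construction of Hunt processes

Let $\tau$ be a topology on $E$ with $\sigma(\tau)=\mathcal B$.

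**Definition 3.1.** Let $V$ be $\alpha$-excessive, with $\alpha\ge0$. We distinguish two cases.

- In the *norm-like* case, $U_11_{[V=\infty]}=0$, and we put $K_n=[V\le n]$.
- In the *vanishing* case, $V>0$, and we put $K_n=[V\ge1/n]$.

In either case, $V$ is a *(sequentially) $\tau$-compact Lyapunov function* if every $K_n$ is relatively (sequentially) $\tau$-compact.

The condition in the norm-like case holds if $U_{\alpha+1}V<\infty$, and also if $[V=\infty]$ is polar. We write $E_0=\bigcup_nK_n$. Thus $E_0=[V<\infty]$ in the norm-like case and $E_0=E$ in the vanishing case.

The following hypothesis may be read with or without the words in parentheses. The two readings are the conditions $\mathbf{H_{V,\sigma\tau}}$ and $\mathbf{H_{V,\tau}}$ of [BeCiRo24].

$\mathbf{(H_V)}$ Condition $\mathbf{(H_{\mathcal C})}$ holds, $V$ is a (sequentially) $\tau$-compact Lyapunov function, and there are $\beta>\alpha$ and real functions $f_k$, $k\ge1$, such that:

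- **(a)** $|f_k|\le c_k(1+V)$ in the norm-like case, and $f_k$ is bounded in the vanishing case;
- **(b)** the $f_k$ separate the finite measures that integrate all of them;
- **(c)** each $u_k:=U_\beta f_k$ is a (sequentially) $\tau$-continuous real function on the $\tau$-closure of each $K_n$.

We assume $\mathbf{(H_V)}$ throughout this section. Put
$$F=\{x: U_\beta|f_k|(x)<\infty\text{ for all }k\},$$
and let $\tau_u$ be the topology on $F$ generated by the $u_k$. By (c), $F$ contains the $\tau$-closures of the $K_n$. Since $(\beta-\alpha)U_\beta V\le V$, each $U_\beta|f_k|$ is bounded on each $K_n$. We call a function $W\ge0$ *coercive* if every set $[W\le N]$ is contained in some $K_n$.

**Lemma 3.2.** *(i) $\tau_u$ is a Lusin topology on $F$, in which each $K_n$ is relatively compact. A sequence in $K_n$ that converges in $\tau_u$ converges in $\tau$ to the same point.*

*(ii) In the vanishing case, for every finite measure $\xi$ there is $w\ge0$ such that $\xi(w)<\infty$ and $U_\beta w$ is coercive.*

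*Proof.* (i) The $u_k$ separate the points of $F$, by (b) and Lemma 2.4(i), so $\tau_u$ is Lusin. Every sequence in $K_n$ has a subsequence (a subnet, in the non-sequential reading) with a $\tau$-limit. By (c) this is also its $\tau_u$-limit. Since $\tau_u$ is metrizable, both remaining claims follow.

(ii) From $1_{K_n}\le nV$ we get
$$U_\beta1_{E\setminus K_n}\ge\frac1\beta-\frac{nV}{\beta-\alpha}.$$
For each $n$, the right side is at least $1/(2\beta)$ outside some $K_m$. So we may take $w=\sum_j1_{E\setminus K_{n_j}}$, where $\sum_j\xi(E\setminus K_{n_j})<\infty$. ∎

For $x\in E$ put $W_x=V$ in the norm-like case. In the vanishing case put $W_x=U_\beta w$, with $w$ chosen for $\xi=\delta_xU_\beta$. In both cases $W_x$ is coercive and $\beta$-excessive, and $W_x(x)<\infty$ if $x\in E_0$.

**Proposition 3.3.** *Let $\xi$ be a finite measure that integrates every $f_k$. Suppose that $\nu_jU_\beta\uparrow\xi$, where the measures $\nu_j$ satisfy $\sup_j\nu_j(W)<\infty$ for some coercive $W$. Then $\xi=\nu U_\beta$ for a finite measure $\nu$.*

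*Proof.* The $\nu_j$ have mass at most $\beta\xi(1)$, and they are tight on $(F,\tau_u)$ by Lemma 3.2(i). Give $E$ any Lusin topology and consider on $(F,\tau_u)\times E$ the measures
$$\pi_j(dy,dz)=\nu_j(dy)\,U_\beta(y,dz).$$
Their second marginals increase to $\xi$, so $(\pi_j)$ is tight. By Prokhorov's theorem and disintegration, along a subsequence we have weak limits $\nu_j\to\nu$ and $\pi_j\to\pi=\nu(dy)\kappa(y,dz)$, with $\nu\kappa=\xi$.

Let $\varphi\in C_b(F)$. The convergence $\pi_j(\varphi\otimes f)\to\pi(\varphi\otimes f)$ extends from $f\in C_b(E)$ to $f\in L^1(\xi)$, because all second marginals are dominated by $\xi$. Take $f=f_k$ and $\varphi=\psi/(1+|u_k|)$ with $\psi\in C_b(F)$. Then $\varphi u_k\in C_b(F)$, and
$$\nu(\varphi\,\kappa f_k)=\lim_j\nu_j(\varphi u_k)=\nu(\varphi u_k).$$
Since $\psi$ is arbitrary, $\kappa f_k=U_\beta f_k$ holds $\nu$-a.e. for every $k$. By (b), $\kappa(y,\cdot)=U_\beta(y,\cdot)$ for $\nu$-a.e. $y$. Hence $\xi=\nu U_\beta$. ∎

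**Proposition 3.4.** *$\mathcal U$ is the resolvent of a jointly measurable Markov transition function $(P_t)$ with $P_0=I$ and $P_t(x,E_0)=1$ for all $t>0$ and $x\in E$.*

*Proof.* By the Hille–Yosida theorem, on the uniform closure of $U_\beta(b\mathcal B)$ there is a strongly continuous contraction semigroup $(S_t)$ with resolvent $\mathcal U$. Say that a probability $\nu$ *represents* $(t,x)$ if $\nu(g)=S_tg(x)$ for all $g$ in this space. By Lemma 2.4(i) there is at most one such $\nu$, which we denote by $P_t(x,\cdot)$. We show that it exists.

Fix $x$. For $B\in\mathcal B$, the function $\gamma\mapsto U_\gamma(x,B)$ is completely monotone. By Bernstein's theorem it is the Laplace transform of a measure $m(ds,B)$. Uniqueness of Laplace transforms shows that $m$ is countably additive in $B$ and that $m(ds,E)=ds$. Since $E$ is Lusin, $m(ds,B)=q_s(B)\,ds$ for a probability kernel $q$. Put
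$$\xi_t=\int_t^\infty e^{-\beta(s-t)}q_s\,ds.$$
For $f\in b\mathcal B$, the functions $\xi_t(f)$, $S_tU_\beta f(x)$ and $q_t(U_\beta f)$ of $t$ all have the Laplace transform $U_\gamma U_\beta f(x)$, and the first two are continuous. Hence $\nu$ represents $(t,x)$ if and only if $\nu U_\beta=\xi_t$. Since $\mathcal B$ is countably generated, it also follows that $q_s$ represents $(s,x)$ for a.e. $s$.

Let $x\in E_0$. Choose such times $s_j\downarrow t$ and put $\nu_j=e^{-\beta s_j}q_{s_j}$. Then
$$\nu_jU_\beta\uparrow e^{-\beta t}\xi_t\le\delta_xU_\beta.$$
As $W_x$ is an increasing limit of $\beta$-potentials, $\nu_j(W_x)\le W_x(x)<\infty$. So Proposition 3.3 provides $P_t(x,\cdot)$. The same comparison gives $P_tW_x(x)\le e^{\beta t}W_x(x)$, whence $P_t(x,E_0)=1$. Joint measurability follows by a monotone class argument from
$$P_tg(x)=\lim_nS_t(nU_ng)(x),\qquad g\in\mathcal L.\tag{3.1}$$

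If $x\notin E_0$ and $t>0$, choose $s<t$ such that $q_s$ represents $(s,x)$ and $q_s(E_0)=1$. This is possible because $U_1(x,E\setminus E_0)=0$. Then $q_sP_{t-s}$ represents $(t,x)$ and is carried by $E_0$, and (3.1) again gives measurability.

Finally, uniqueness of representing measures gives $P_sP_t=P_{s+t}$, and also $P_s(x,\cdot)=q_s$ for a.e. $s$. The latter identifies the resolvent. ∎

**Theorem 3.5 (Construction of Hunt processes).** *Assume $\mathbf{(H_V)}$, in either reading.*

*(i) There is a right process $X$ on $E$ with resolvent $\mathcal U$. Almost surely its paths are $\tau$-càdlàg on $(0,\infty)$, and on $[0,\infty)$ if $X_0\in E_0$. It is quasi-left continuous for $\tau$.*

*(ii) $X$ is a Hunt process for every quasi-$\mathcal U$-topology.*

*(iii) In the vanishing case, $X$ is saturated.*

*Proof.* **Step I: the paths.** Fix $x$, and let $Y$ be Kolmogorov's Markov process with transition function $(P_t)$ and $Y_0=x$. For $v=W_x$ and $v=U_\beta f_k^\pm$, the process $e^{-\beta t}v(Y_t)$ is a non-negative supermartingale. It is a.s. finite at each $t>0$, and on each event $[v(Y_\varepsilon)\le N]$ it is integrable from time $\varepsilon$ on.

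By Doob's maximal and upcrossing inequalities, the following holds almost surely. Along the rationals of any compact subinterval of $(0,\infty)$, or of $[0,\infty)$ if $x\in E_0$, the path stays in some $K_n$ and each $u_k(Y)$ has one-sided limits. By Lemma 3.2(i),
$$X_0=x,\qquad X_t=\tau_u\text{-}\lim_{s\downarrow t,\ s\in\mathbb Q}Y_s\quad(t>0)$$
defines a path whose restriction to $(0,\infty)$ is càdlàg in $(F,\tau_u)$.

For $t>0$ we have $Y_t\in F$ a.s. The Markov property and Lemma 2.4(ii) then give $u_k(Y_s)\to u_k(Y_t)$ in probability as $s\downarrow t$. Hence $X_t=Y_t$ a.s.

Let $\mathbb P^x$ be the law of $X$ on the space of all paths whose restriction to $(0,\infty)$ is càdlàg in $(F,\tau_u)$. From now on $X$ is the coordinate process, which is a normal Markov process, and $X_{t-}$ is its $\tau_u$-left limit.

**Step II: bounded potentials are càdlàg along the paths.** Fix an initial law $\mu$, a time $\varepsilon>0$ and a large $n$. In this step and the next we work on $[\varepsilon,\infty)$ under $\mathbb P=\mathbb P^\mu(\,\cdot\mid X_\varepsilon\in K_n)$. Let $(\mathcal G_t)$ be the usual augmentation of the natural filtration.

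If $f$ is bounded or one of the $f_k$, then $\mathbb E\int_\varepsilon^\infty e^{-\beta s}|f|(X_s)\,ds<\infty$. By the simple Markov property,
$$M^f_t=e^{-\beta t}U_\beta f(X_t)+\int_\varepsilon^te^{-\beta s}f(X_s)\,ds$$
is a martingale for the natural filtration, closed by $M^f_\infty=\int_\varepsilon^\infty e^{-\beta s}f(X_s)\,ds$.

For $f=f_k$ this martingale is right continuous, so it is also a $(\mathcal G_t)$-martingale. Optional stopping at a bounded stopping time $T$ gives
$$\mathbb E\Big[\int_0^\infty e^{-\beta s}f(X_{T+s})\,ds\ \Big|\ \mathcal G_T\Big]=U_\beta f(X_T)\tag{3.2}$$
for $f=f_k$. Take a regular version of the left side. Then both sides are integrals of $f$ against random finite measures, which a.s. integrate every $f_k$. By (b) these measures coincide a.s. Thus (3.2) holds for every bounded or non-negative $f$.

For bounded $f$, the optional process $M^f$ therefore agrees at each bounded stopping time with the càdlàg version of $\mathbb E[M^f_\infty\mid\mathcal G_t]$. By the section theorem $M^f$ is a.s. càdlàg, and so is $U_\beta f(X)$.

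**Step III: left limits.** Let $T_j\uparrow T$ be stopping times with $T$ bounded. Put $\mathcal G=\bigvee_j\mathcal G_{T_j}$ and $Z=\tau_u\text{-}\lim_jX_{T_j}$. Martingale convergence gives $M^f_{T_j}\to\mathbb E[M^f_T\mid\mathcal G]$. Since $T$ and the integral in $M^f_T$ are $\mathcal G$-measurable,
$$\lim_jU_\beta f(X_{T_j})=\mathbb E[U_\beta f(X_T)\mid\mathcal G].\tag{3.3}$$

Let $\kappa$ be the conditional law of $X_T$ given $\mathcal G$. By (3.2), $\kappa U_\beta$ a.s. integrates every $f_k$, and (3.3) says that $\delta_ZU_\beta f_k=\kappa U_\beta f_k$. By (b) and Lemma 2.4(i), $\kappa=\delta_Z$. Hence $X_T=Z$ a.s., and (3.3) becomes $U_\beta f(X_{T_j})\to U_\beta f(X_T)$.

Apply this to a sequence announcing a bounded predictable time $T>\varepsilon$. The predictable processes $(U_\beta f(X))_{t-}$ and $U_\beta f(X_{t-})$ both equal $U_\beta f(X_T)$ at $T$. By the section theorem they are indistinguishable.

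Since $X_\varepsilon\in E_0$ a.s., we may let $n\to\infty$ and then $\varepsilon\to0$. Under every $\mathbb P^\mu$ we obtain:

- **(A)** For $h\in U_\beta(b\mathcal B)$, the process $h(X)$ is a.s. càdlàg on $(0,\infty)$, with left limits $h(X_{t-})$.
- **(B)** If $T_j\uparrow T$ are stopping times, then $X_{T-}=X_T$ a.s. on $[T_j<T<\infty\text{ for all }j]$.

For (B), use the times $(T_j\vee\varepsilon)\wedge N$. By (B), $X$ is quasi-left continuous in *every* topology in which $X_s\to X_{t-}$ as $s\uparrow t$, a.s. for all $t>0$.

**Step IV: proof of (i).** Let $h=U_\beta f$ with $0\le f\in b\mathcal B$. The supermartingale $e^{-\beta t}h(X_t)$ converges a.s. as $t\downarrow0$, and by Lemma 2.4(ii) the limit is $h(X_0)$. The space $U_\gamma(b\mathcal B)$ does not depend on $\gamma$. So, by (A), each of its elements is a.s. right continuous along the paths on $[0,\infty)$.

As $B$ runs through a countable algebra generating $\mathcal B$, the functions $U_\beta1_B$ separate points, by Lemma 2.4(i). They generate a Lusin topology in which $X$ is a.s. right continuous. By Theorem 2.1, $X$ is a right process.

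In particular, $V(X)$ and $U_\beta f_k^\pm(X)$ are a.s. right continuous. Hence the containment in the sets $K_n$ found in Step I extends from rational to all times. Also, $X$ is $\tau_u$-right continuous at $0$ if $X_0\in E_0$. Lemma 3.2(i) turns the one-sided $\tau_u$-limits into $\tau$-limits. Together with (B), this proves (i).

**Step V: proof of (ii).** Let $h=U_\gamma g$, where $g\ge0$ and $U_11_{[h=\infty]}=0$. Then $h$ is excessive, so $h(X)$ is a.s. right continuous. Write $h=h_m+r_m$, with $h_m=U_\gamma(g\wedge m)$ and $r_m=U_\gamma((g-m)^+)$.

For a.e. $\varepsilon>0$ we have $h(X_\varepsilon)<\infty$ $\mathbb P^\mu$-a.s. For such $\varepsilon$ and any $\delta>0$, the maximal inequality gives
$$\mathbb P^\mu\Big(\sup_{t\ge\varepsilon}e^{-\gamma t}r_m(X_t)>\delta\Big)\le\mathbb E^\mu\big[1\wedge\delta^{-1}r_m(X_\varepsilon)\big]\longrightarrow0.$$
Since $r_m$ decreases, a.s. $h_m(X)\to h(X)$ locally uniformly on $(0,\infty)$. By (A),
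$$\lim_{s\uparrow t}h(X_s)=\lim_mh_m(X_{t-})=h(X_{t-})<\infty,\qquad t>0.$$

Apply this to the functions $g_k^\pm$ of Definition 2.2. It follows that $X$ is a.s. càdlàg, with left limits $X_{t-}$, in every $\mathcal U$-topology.

Now take a quasi-$\mathcal U$-topology with nest $(G_n)$. Almost surely, on each interval $(0,N]$ the path lies in some $G_n$. So do $X_0$ and the left limits, because $G_n$ is closed in the associated $\mathcal U$-topology. The two topologies agree on $G_n$, so (ii) follows from (B).

**Step VI: proof of (iii).** Let $\widetilde X$ be a natural extension and let $z\in\widetilde E$. The measures $\xi=\delta_z\widetilde U_\beta$ and $\nu_j=e^{-\beta/j}\widetilde P_{1/j}(z,\cdot)$ are carried by $E$, and $\nu_jU_\beta\uparrow\xi$. With $w$ as in Lemma 3.2(ii), we have $\nu_j(U_\beta w)\le\xi(w)<\infty$.

The $f_k$ are bounded, so Proposition 3.3 yields a measure $\nu$ on $E$ with $\delta_z\widetilde U_\beta=\nu U_\beta=\nu\widetilde U_\beta$. Uniqueness of charges for $\widetilde X$ gives $\delta_z=\nu$. Hence $z\in E$. ∎

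**Remark 3.6.** In [BeCiRo24, Theorem 3.4(i)], $\tau$-right continuity at time $0$ is asserted for every starting point. The restriction to $E_0$ is necessary.

Consider uniform motion to the right on $E=[0,\infty)$, and let $\tau$ be the Euclidean topology with the point $0$ made isolated. Let $\mathcal C$ consist of the non-negative bounded functions that are continuous in the Euclidean topology. Take
$$V(x)=1+x+x^{-1/2},\qquad\alpha=1,\qquad\beta=2,\qquad f_k(x)=e^{-kx}.$$
Then $V$ is $1$-excessive, its sublevel sets are compact, $U_2V<\infty$, and $U_2f_k=f_k/(k+2)$. So both readings of $\mathbf{(H_V)}$ hold. But a $\tau$-right continuous path from $0$ stays at $0$ for a positive time, whereas $U_1(0,\{0\})=0$.

## 4 Generalized Mehler semigroups and their Hunt processes

Let $H$ be a real separable Hilbert space, and let $(T_t)$ be a $C_0$-semigroup on $H$ with generator $A$. Let $(\mu_t)$ be probability measures on $H$ such that $\mu_t\to\mu_0=\delta_0$ weakly as $t\downarrow0$ and $\mu_{t+s}=(\mu_t\circ T_s^{-1})*\mu_s$. The generalized Mehler semigroup is
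$$P_tf(x)=\int_Hf(T_tx+y)\,\mu_t(dy).$$
For $f\in C_b(H)$ we have $P_tf\in C_b(H)$, and $P_tf\to f$ pointwise as $t\downarrow0$. Hence $P_tf(x)$ is right continuous in $t$, the resolvent $\mathcal U$ is well defined, and $U_\gamma C_b(H)\subset C_b(H)$.

For unbounded $A$ we use the following condition, where $\phi(r)=|r|^p\wedge1$.

$\mathbf{(H'_{A,\mu})}$ There is an orthonormal basis $(e_i)$ with $A^*e_i=\lambda_ie_i$, where the $\lambda_i$ are non-zero and decrease to $-\infty$. Write $x_i=\langle x,e_i\rangle$. For some $p\ge2$, $a>0$ and $q\in\mathbb R$,
$$\sum_i|\lambda_i|^{1+a}\int_0^\infty e^{-qt}\int_H\phi(y_i)\,\mu_t(dy)\,dt<\infty.\tag{4.1}$$
If $p>2$, then also $\sum_i|\lambda_i|^{-2a/(p-2)}<\infty$.

This is condition $\mathbf{(H_{A,\mu})}$ of [BeCiRo24] without its moment bound and without the summability of $|\lambda_i|^ae^{p\lambda_it}$. Increasing $q$, we may assume that $q>0$. Put
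$$\Phi(x)=\sum_i|\lambda_i|^a\phi(x_i),\qquad H_0=\Big\{x\in H:\sum_i|\lambda_i|^a|x_i|^p<\infty\Big\}=[\Phi<\infty].$$

Let $Y$ be Kolmogorov's Markov process with transition function $(P_t)$ and $Y_0=0$. By the form of $P_t$, for $s\le t$,
$$Y_t-T_{t-s}Y_s\ \text{ has law }\mu_{t-s}\text{ and is independent of }(Y_r)_{r\le s}.\tag{4.2}$$

We need two classical facts. First, a real, stochastically continuous process with independent increments has a càdlàg modification [Sa99, Theorem 11.5]. Second, the partial sums $\Sigma_k$ of independent random vectors in a separable Banach space satisfy the Lévy–Ottaviani inequality [KwWo92, Proposition 1.1.1]:
$$\mathbb P\big(\max_k\|\Sigma_k\|>3\delta\big)\le3\max_k\mathbb P(\|\Sigma_k\|>\delta).$$

Given an orthonormal basis $(e_i)$, write $Q_Nx=\sum_{i>N}x_ie_i$.

**Lemma 4.1.** *Let $Z$ be an $H$-valued process whose coordinates have càdlàg modifications. Suppose that, for every $b>0$,*
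$$\sup_{t\in\mathbb Q\cap[0,b]}\|Q_NZ_t\|\longrightarrow0\quad\text{in probability as }N\to\infty.\tag{4.3}$$
*Then $Z$ has a modification that is càdlàg in norm.*

*Proof.* The suprema decrease in $N$, so they tend to $0$ a.s. Let $Z^i$ be the càdlàg modifications of the coordinates. The sums $\sum_{i\le N}Z^i_te_i$ are a.s. uniformly Cauchy on $\mathbb Q\cap[0,b]$, hence on $[0,b)$ by right continuity. Their limit is the required modification. ∎

**Proposition 4.2.** *If $A$ is bounded or $\mathbf{(H'_{A,\mu})}$ holds, then $Y$ has a modification that is càdlàg in norm. In the second case, $\Phi(Y)$ is a.s. bounded on bounded time intervals for this modification.*

*Proof.* **The case of bounded $A$.** Here $(T_t)$ is a group. The process $Z_t=T_{-t}Y_t$ has increments $T_{-t}(Y_t-T_{t-s}Y_s)$. By (4.2) they are independent and $Z$ is stochastically continuous. So the coordinates of $Z$, in any orthonormal basis, have càdlàg modifications.

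The continuous functions $t\mapsto\mathbb E[1\wedge\|Q_NZ_t\|]$ decrease to $0$, uniformly on $[0,b]$ by Dini's theorem. The Lévy–Ottaviani inequality now gives (4.3). By Lemma 4.1, $Z$ has a càdlàg modification, and so does $Y_t=T_tZ_t$.

**The case $\mathbf{(H'_{A,\mu})}$.** Here $(T_tx)_i=e^{\lambda_it}x_i$. By (4.2), each process $e^{-\lambda_it}\langle Y_t,e_i\rangle$ is stochastically continuous and has independent increments. So the coordinates of $Y$ have càdlàg modifications.

Put $v(x)=\sum_i|\lambda_i|^{1+a}\phi(x_i)$ and $V=U_qv$. Condition (4.1) says that $V(0)<\infty$. We have
$$e^{-p|\lambda_i|t}\phi(x_i)\le\phi(e^{\lambda_it}x_i)\le2^p\big(\phi(e^{\lambda_it}x_i+y_i)+\phi(y_i)\big).$$
Multiply by $|\lambda_i|^{1+a}$, integrate against $e^{-qt}\mu_t(dy)\,dt$, and sum over $i$. Since $\inf_i|\lambda_i|/(q+p|\lambda_i|)>0$, there is a constant $C$ such that
$$\Phi(x)\le C\,\big(V(x)+V(0)\big),\qquad x\in H.\tag{4.4}$$

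The process $e^{-qt}V(Y_t)$ is a non-negative supermartingale with finite initial value. By the maximal inequality and (4.4),
$$R:=\sup_{t\in\mathbb Q\cap[0,b]}\Phi(Y_t)<\infty\quad\text{a.s.}$$

Suppose that $\Phi(x)\le R$, and let $N$ be so large that $|\lambda_i|^a>R$ for $i>N$. Then $|x_i|<1$ for $i>N$, so $\sum_{i>N}|\lambda_i|^a|x_i|^p\le R$. For $p>2$, Hölder's inequality gives
$$\|Q_Nx\|^2\le R^{2/p}\Big(\sum_{i>N}|\lambda_i|^{-2a/(p-2)}\Big)^{1-2/p}.$$
For $p=2$ we have $\|Q_Nx\|^2\le R\sup_{i>N}|\lambda_i|^{-a}$. Both bounds tend to $0$ as $N\to\infty$. Hence $Y$ satisfies (4.3), and Lemma 4.1 applies. By Fatou's lemma, the càdlàg modification a.s. satisfies $\Phi(Y_t)\le R$ for all $t<b$. ∎

**Theorem 4.3.** *Suppose that $A$ is bounded or that $\mathbf{(H'_{A,\mu})}$ holds. Then $(P_t)$ is the transition function of a Hunt process $X$ on $H$ for the norm topology. Moreover:*

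*(i) If $A$ is bounded, then $X$ is saturated.*

*(ii) If $\mathbf{(H'_{A,\mu})}$ holds, then $\mathbb P^x(X_t\in H_0\text{ for all }t>0)=1$ for every $x\in H$.*

*Proof.* Take $Y$ càdlàg, and let $\mathbb P^x$ be the law of $(T_tx+Y_t)_{t\ge0}$ on the space of càdlàg paths in $H$. By (4.2), the coordinate process $X$ is a normal Markov process with transition function $(P_t)$. Since $U_\gamma C_b(H)\subset C_b(H)$, Theorem 2.1 shows that it is a right process and is strong Markov.

Quasi-left continuity follows by the usual argument for Feller processes. Let $\sigma_j\uparrow\sigma$ be stopping times, where we may assume that $\sigma$ is bounded, and put $Z=\lim_jX_{\sigma_j}$. For $f,g\in C_b(H)$ and any initial law,
$$\mathbb E\Big[g(X_{\sigma_j})\int_{\sigma_j}^\infty\gamma e^{-\gamma(s-\sigma_j)}f(X_s)\,ds\Big]=\mathbb E\big[g(X_{\sigma_j})\,\gamma U_\gamma f(X_{\sigma_j})\big].$$
Letting $j\to\infty$ and then $\gamma\to\infty$ gives $\mathbb E[g(Z)f(X_\sigma)]=\mathbb E[g(Z)f(Z)]$. Thus $(Z,X_\sigma)$ has the law of $(Z,Z)$, and $X_\sigma=Z$ a.s.

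**Proof of (i).** Let $\widetilde X$ be a natural extension, started at a point $z$, and let $\nu_t$ be the law of $\widetilde X_t$. For $0<s\le t$, property (4.2) holds for $\widetilde X$. Hence $T_{-t}\widetilde X_t-T_{-s}\widetilde X_s$ has law $\mu_{t-s}\circ T_{-t}^{-1}$, and $T_{-t}\widetilde X_t$ is Cauchy in probability as $t\downarrow0$. It follows that $\nu_t$ converges weakly to a probability $\nu$ on $H$.

Letting $s\downarrow0$ in $\nu_sP_t=\nu_tP_s$ gives $\nu P_t=\nu_t$ for all $t>0$. So $\widetilde X_t$ has the same law for the initial laws $\delta_z$ and $\nu$. Right continuity at $0$ in a natural topology gives $\delta_z=\nu$, so $z\in H$.

**Proof of (ii).** By Proposition 4.2, a.s. $Y_t\in H_0$ for all $t$. For $t>0$ we also have $T_tx\in H_0$, because $\sup_i|\lambda_i|^ae^{p\lambda_it}<\infty$ and $\sum_i|x_i|^p<\infty$. Since $H_0$ is a linear space, a.s. $T_tx+Y_t\in H_0$ for all $t>0$. ∎

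## References

[BeBo04] L. Beznea, N. Boboc, *Potential Theory and Right Processes*, Kluwer, 2004.

[BeCiRo22] L. Beznea, I. Cîmpean, M. Röckner, Strong Feller semigroups and Markov processes: a counter example, arXiv:2211.14789.

[BeCiRo24] L. Beznea, I. Cîmpean, M. Röckner, Construction of Hunt processes by the Lyapunov method and applications to generalized Mehler semigroups, arXiv:2410.04861.

[BeRo11] L. Beznea, M. Röckner, From resolvents to càdlàg processes through compact excessive functions and applications to singular SDE on Hilbert spaces, *Bull. Sci. Math.* 135 (2011), 844–870.

[BlGe68] R. M. Blumenthal, R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.

[Bretal10] Z. Brzeźniak, B. Goldys, P. Imkeller, S. Peszat, E. Priola, J. Zabczyk, Time irregularity of generalized Ornstein–Uhlenbeck processes, *C. R. Math. Acad. Sci. Paris* 348 (2010), 273–276.

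[DeMe78] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978.

[EtKu86] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FuRo00] M. Fuhrman, M. Röckner, Generalized Mehler semigroups: the non-Gaussian case, *Potential Anal.* 12 (2000), 1–47.

[JaMe81] J. Jacod, J. Mémin, Sur un type de convergence intermédiaire entre la convergence en loi et la convergence en probabilité, *Séminaire de Probabilités XV*, Lecture Notes in Math. 850, Springer, 1981, 529–546.

[KwWo92] S. Kwapień, W. A. Woyczyński, *Random Series and Stochastic Integrals: Single and Multiple*, Birkhäuser, 1992.

[PeZa13] S. Peszat, J. Zabczyk, Time regularity of solutions to linear equations with Lévy noise in infinite dimensions, *Stochastic Process. Appl.* 123 (2013), 719–751.

[Sa99] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

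[Sh88] M. Sharpe, *General Theory of Markov Processes*, Academic Press, 1988.

[St89] J. Steffens, Excessive measures and the existence of right semigroups and processes, *Trans. Amer. Math. Soc.* 311 (1989), 267–290.
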